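\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\otilde}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MEM}{\mathrm{MEM}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\EVAL}{\mathrm{EVAL}}

\title{Elementary Convex Optimization with Membership Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Sidford and Vempala proved that $\otilde(n^2)$ evaluation and membership
queries and $\otilde(n^3)$ arithmetic operations suffice to minimize a convex
function over a convex set. Their proof and its later simplifications rest on a
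cutting plane method with a long analysis. We give a short proof that uses no
such result. Its core is a deterministic cutting plane method that makes one
step and one rank-one update per query, and is analyzed by expanding a square
and comparing a determinant with a trace. The proof allows approximate oracles,
and it also yields the reductions of separation to membership and of
optimization to separation.
\end{abstract}

\section{Introduction}

Convex optimization remains tractable when almost nothing about the input is
visible. In the membership model, an algorithm may ask for the value of a convex
function $f$ at a point, and whether a point lies in a convex set
$K\subseteq\R^n$. Beyond this it knows only two concentric balls, one inside $K$
and one containing it.

Gr\"otschel, Lov\'asz and Schrijver \cite{GLS} showed that $f$ can then be
minimized over $K$ in polynomial time, and random walks brought the number of
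queries down to $\otilde(n^{4.5})$ \cite{KV,LV}. Lee, Sidford and Vempala
\cite{LSV} reached $\otilde(n^2)$ queries and $\otilde(n^3)$ arithmetic
operations. This query bound is now known to be optimal up to logarithmic
factors \cite{Vem}.

The proof in \cite{LSV} has two halves. The first obtains a separating
hyperplane from $\otilde(n)$ membership queries. Van Apeldoorn, Gily\'en,
Gribling and de Wolf \cite{AGGW} made this half elementary, and theirs is the
simplest proof we know. The second half optimizes with $\otilde(n)$ hyperplanes
and $\otilde(n^3)$ operations. For this, both papers invoke the cutting plane
method of Lee, Sidford and Wong \cite{LSW}, which is by far the longest part of
the complete argument. That method follows the center of a hybrid barrier,
tracks leverage scores by random projections, and maintains solvers for slowly
changing linear systems. Its successor \cite{JLSW} uses a layered data structure
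and fast rectangular matrix multiplication. The ellipsoid method is no
substitute, since it loses a factor of $n$ in both bounds.

We replace this machinery by a four-line iteration with a one-page analysis
(Section~\ref{sec:cut}). Together with a short account of the first half
(Section~\ref{sec:sep}), it proves the main theorem of \cite{LSV} from basic
convexity, linear algebra and Markov's inequality. Here is the statement for
exact oracles. Theorem~\ref{thm:main} extends it to approximate ones.

\begin{thm}\label{thm:intro}
Suppose we have a membership oracle for a convex set $K\subseteq\R^n$, an
evaluation oracle for a convex function $f:K\to\R$, and $x_0,r,R$ with
$B(x_0,r)\subseteq K\subseteq B(x_0,R)$. Given $0<\eps\le\frac12$, a randomized
algorithm finds, with probability at least $1-\eps$, a point $z\in K$ with
\[
f(z)\le\inf_K f+\eps\Big(\sup_K f-\inf_K f\Big).
\]
It makes $O\big(n^2\log^2\frac{nR}{\eps r}\big)$ oracle calls and
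$O\big(n^3\log^2\frac{nR}{\eps r}\big)$ arithmetic operations.
\end{thm}

Our iteration takes gradient steps in a metric $I+\sum_i a_ia_i^T$ built from
past cuts, and it deletes a cut once the iterate has moved far enough behind it.
A deletion at that moment leaves a certain quadratic potential unchanged. The
potential falls by a constant per query on average, and only cuts with a short
normal $a_i$ can make it negative. Each such cut doubles a determinant, so there
are only $\otilde(n)$ of them. No polytope or ellipsoid is required to contain
the solution, and no center is computed.

The ingredients have precedents. The closest algorithm we know is the method RVM
of Gupta et al.\ \cite{GGL} for online inverse optimization; see also Cai et
al.\ \cite{Cai}. It too adds rank-one terms to the identity and withdraws a term
when the iterate leaves an associated slab, and we claim no priority for this
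mechanism. Pruning cuts, and counting the survivors by a determinant, goes back
to the analytic center method of Atkinson and Vaidya \cite{AV}. Rank-one changes
of metric go back to Shor \cite{Shor}. The comparison of determinant and trace
is familiar from the second-order perceptron \cite{CCG}, and the truncated step
from active set methods such as Wolfe's \cite{Wolfe}. Section~\ref{sec:sep} only
condenses known ideas: it follows the plan of \cite{LSV}, with the finite
difference estimate of \cite[Section~3.1]{AGGW} and with the gauge of $K$, as in
Mhammedi \cite{Mha}. Our contribution is Algorithm~\ref{alg:cut}, its analysis,
and the resulting proof of Theorem~\ref{thm:intro}.

The formal versions of the main result in \cite{LSV}, Theorems 14 and 15 there,
are reductions between approximate oracles. We recover them as
Theorems~\ref{thm:sep} and~\ref{thm:opt}, although neither is needed for
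Theorem~\ref{thm:intro}.

\section{Preliminaries}

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{v}_A^2=v^TAv$, and
$B(x,\delta)$ for the closed ball. Let
$B(K,\delta)=\bigcup_{x\in K}B(x,\delta)$ and
$B(K,-\delta)=\{x:B(x,\delta)\subseteq K\}$. Logarithms are in base $2$. After
translating and scaling, we assume throughout that
\[
B(0,1/\kappa)\subseteq K\subseteq B(0,1),\qquad\kappa=R/r.
\]
We fix $0<\eps\le\frac12$ and set $\delta=(\eps/(n\kappa))^{C}$ for a
sufficiently large absolute constant $C$. As in \cite{LSV}, we count operations
on real numbers rather than bits. These include comparisons, square roots and
drawing a uniform random number.

\subsection{Oracles for Convex Sets}

We use the oracles of \cite{GLS} in the form given in \cite{LSV}. Each call is
answered correctly with probability at least $1-\delta$, whatever happened
before it.

\begin{defn}[Membership]
Given $x$, the oracle $\MEM_\delta$ reports either that $x\in B(K,\delta)$ or
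that $x\notin B(K,-\delta)$.
\end{defn}

\begin{defn}[Separation]
Given $x$, the oracle $\SEP_\delta$ either reports that $x\in B(K,\delta)$, or
returns a unit vector $g$ with $\ip{g}{w-x}\le\delta$ for every
$w\in B(K,-\delta)$.
\end{defn}

\subsection{Oracles for Convex Functions}

If $f$ is unbounded on $K$, every point of $K$ satisfies
Theorem~\ref{thm:intro}. So let $V>0$ be a number with
$V\ge\sup_Kf-\inf_Kf$. It is the unit in which errors in $f$ are measured, and
the algorithm does not need to know it.

\begin{defn}[Evaluation]
Given $x\in B(K,-\delta)$, the oracle $\EVAL_\delta$ returns a number between
$\inf_{B(x,\delta)}f-\delta V$ and $\sup_{B(x,\delta)}f+\delta V$. At other
points its answer is arbitrary.
\end{defn}

\section{From Membership to Separation}\label{sec:sep}

All our cuts come from Algorithm~\ref{alg:slope}, which takes forward
differences of a convex function at a random point near $x$. We analyze it in
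Section~\ref{sec:func}. In Section~\ref{sec:set} we describe $K$ by a function
to which it applies.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\mathtt{Slope}(h,x,\eta)$}\label{alg:slope}
Let $\rho=\eta^2/(4n)$ and $\tau=\rho^2$. Draw $z$ uniformly from the cube
$x+[0,\rho]^n$.\;
Obtain approximate values $\tilde h$ of $h$ at
$z,\ z+\tau e_1,\ \dots,\ z+\tau e_n$.\;
\textbf{Output} the vector $g$ with
$g_i=\big(\tilde h(z+\tau e_i)-\tilde h(z)\big)/\tau$.\;
\end{algorithm}

\subsection{Separation for a Lipschitz Convex Function}\label{sec:func}

\begin{lem}\label{lem:slope}
Let $0<\eta\le1$. Let $h$ be convex on a convex set $\Omega\supseteq B(x,\eta)$
and $L$-Lipschitz on $B(x,\eta)$. With probability at least $1-\eta$ over $z$,
any values $\tilde h$ with errors at most $\rho^3L$ give $\norm g\le2L$ and
\[
\ip{g}{x-y}\ge h(x)-h(y)-\eta L\big(1+\norm{x-y}\big)
\qquad\text{for all }y\in\Omega .
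\]
\end{lem}

\begin{proof}
The points $z$ and $z\pm\tau e_i$ lie within $2n\rho\le\eta/2$ of $x$. Let $u$
be a subgradient of $h$ at $z$, so that $\norm u\le L$, and write
$D_i(w)=(h(w+\tau e_i)-h(w))/\tau$. The subgradient inequality gives
\[
-L\le D_i(z-\tau e_i)\le u_i\le D_i(z)\le L .
\]
Since $|g_i-D_i(z)|\le2\rho L$, it follows that
\[
\norm{g-u}\le Z:=2n\rho L+\sum_{i=1}^n\big[D_i(z)-D_i(z-\tau e_i)\big].
\]
The points $z$ and $z-\tau e_i$ are uniform on two cubes that share all but a
fraction $\tau/\rho=\rho$ of their volume. So each bracket has mean at most
$2\rho L$, and $\E Z\le4n\rho L=\eta^2L$. By Markov's inequality, $Z\le\eta L$
with probability at least $1-\eta$. In that case $\norm g\le2L$ and
\[
h(y)\ge h(z)+\ip{u}{y-z}\ge h(x)+\ip{u}{y-x}-\eta L
\ge h(x)+\ip{g}{y-x}-\eta L\norm{y-x}-\eta L.\qedhere
\]
\end{proof}

\subsection{Separation for a Convex Set}\label{sec:set}

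The \emph{gauge} of $K$ is $\gamma(x)=\inf\{t>0:x/t\in K\}$. It is positively
homogeneous and subadditive, and $0\le\gamma(x)\le\kappa\norm x$. Hence it is
convex and $\kappa$-Lipschitz on all of $\R^n$. Moreover,
$\{\gamma<1\}\subseteq K\subseteq\{\gamma\le1\}$.

\begin{lem}\label{lem:gauge}
From $\lceil\log(1/\delta)\rceil$ correctly answered calls to $\MEM_\delta$, we
can compute $\gamma(x)$ with error at most $2\kappa^2\delta\norm x$.
\end{lem}

\begin{proof}
Assume $x\ne0$, and bisect the interval $[0,M]$, where $M=\kappa\norm x$. At the
current midpoint $t$, query $x/t$. If the answer is $x/t\in B(K,\delta)$, then
$\gamma(x)\le t(1+\kappa\delta)$, and we keep the lower half. Otherwise
$\gamma(x)\ge t(1-\kappa\delta)$, and we keep the upper half. Thus $\gamma(x)$
stays within $\kappa\delta M$ of the interval, whose final length is at most
$\delta M$.
\end{proof}

\begin{thm}\label{thm:sep}
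The oracle $\SEP_\eps$ can be implemented with $O(n\log\frac{n\kappa}{\eps})$
calls to $\MEM_\delta$.
\end{thm}

\begin{proof}
If $\norm x>1$, return $x/\norm x$. Otherwise estimate $\gamma(x)$ to within
$\eps/2$. If the estimate is at most $1+\eps/2$, then $(1-\eps)x\in K$, and we
report $x\in B(K,\eps)$. If not, then $\gamma(x)>1$, and we compute
$g=\mathtt{Slope}(\gamma,x,\eta)$ with $\eta=\eps/(6\kappa)$. For large $C$,
Lemma~\ref{lem:gauge} supplies accurate enough values, and
Lemma~\ref{lem:slope} gives
\[
\ip{g}{x-y}\ge1-\gamma(y)-\eps/2\ge-\eps/2\qquad\text{for all }y\in K.
\]
The first inequality at $y=0$ shows that $\norm g\ge\frac12$, so $g/\norm g$ is
a valid answer. The failure probability is at most
$\eta+(n+2)\lceil\log(1/\delta)\rceil\delta\le\eps$.
\end{proof}

\section{From Separation to Optimization}

\subsection{A Cutting Plane Method}\label{sec:cut}

In round $j$, Algorithm~\ref{alg:cut} proposes a point $x_j$ and receives a
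vector $g_j$, which should be thought of as pointing away from an unknown target
$y$. It rescales $g_j$ to a vector $a_j$, and represents the cut by the affine
function
\[
\ell_j(w)=2-\ip{a_j}{x_j-w}.
\]
Its state is a point $x$ and a set $S$ of stored cuts. At every moment, $A$
denotes the matrix
\[
A=I+\sum_{i\in S}a_ia_i^T .
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\mathtt{Cut}(\beta)$, for $0<\beta\le1$}\label{alg:cut}
Let $x=0$, $S=\emptyset$ and $T=\lceil34\,n\log(4/\beta)\rceil$.\;
\For{$j=1,\dots,T$}{
Propose $x_j=x$ and receive $g_j$. Stop if $g_j=0$.\;
Let $a_j=g_j/\norm{g_j}_{A^{-1}}$ and $d=A^{-1}a_j$.\;
Set $x=x_j-td$, with the largest $t\in[0,1]$ that keeps $\ell_i(x)\ge0$ for all
$i\in S$.\;
If $t=1$, insert $j$ into $S$. Otherwise delete from $S$ one $i$ with
$\ell_i(x)=0$.\;
}
\end{algorithm}

The scaling gives $\ip{a_j}{d}=\norm d_A^2=1$, so a newly inserted cut has
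$\ell_j(x)=1$. Therefore
\begin{equation}\label{eq:inv}
\ell_i(x)\ge0\quad\text{for all }i\in S
\end{equation}
holds throughout, and $t$ is well defined. If $t<1$, then some $\ell_i$ has
reached zero, so there is a cut to delete. Also $\norm d\le\norm d_A=1$, and
hence $\norm{x_j}\le T-1$ in every round.

Fix $y\in\R^n$. Our potential is
\begin{equation}\label{eq:phi}
\Phi=\norm{x-y}_A^2-\sum_{i\in S}\ell_i(y)^2
=\norm{x-y}^2+\sum_{i\in S}\Big[\big(\ell_i(x)-\ell_i(y)\big)^2-\ell_i(y)^2\Big],
\end{equation}
where the two forms agree because $\ip{a_i}{x-y}=\ell_i(x)-\ell_i(y)$.

\begin{lem}\label{lem:potential}
If $\ip{g_j}{x_j-y}>0$ in every round, then at the end
$\Phi\le\norm y^2-T/2$.
\end{lem}

\begin{proof}
Initially $\Phi=\norm y^2$. In round $j$, let $s=\ip{a_j}{x_j-y}>0$. By the
first form in \eqref{eq:phi}, moving $x$ changes $\Phi$ by
\[
\norm{x_j-y-td}_A^2-\norm{x_j-y}_A^2=t^2-2ts .
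\]
Updating $S$ then adds or removes one bracket in the second form.
\begin{itemize}
\item In an insertion, $t=1$, $\ell_j(x)=1$ and $\ell_j(y)=2-s$. The total
change in the round is
\[
(1-2s)+(s-1)^2-(2-s)^2=-2.
\]
\item In a deletion, $\ell_i(x)=0$, so the removed bracket is zero. The total
change is $t^2-2ts\le1$.
\end{itemize}
There are no more deletions than insertions, so $\Phi$ falls by at least
$2\cdot\frac T2-\frac T2=\frac T2$.
\end{proof}

Call a cut \emph{short} if $\norm{a_i}\le2/\beta$.

\begin{lem}\label{lem:short}
At any time, $S$ contains at most $4n\log(4/\beta)$ short cuts.
\end{lem}

\begin{proof}
Let $b_1,\dots,b_k$ be the vectors $a_i$ of the short cuts now in $S$, in order
of insertion, and let $M_m=I+\sum_{i\le m}b_ib_i^T$. A deleted cut never
returns, so $b_1,\dots,b_{m-1}$ were all stored when $b_m$ was computed. The
matrix $A$ of that moment thus satisfies $A\succeq M_{m-1}$, and
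\[
\frac{\det M_m}{\det M_{m-1}}=1+b_m^TM_{m-1}^{-1}b_m\ge1+b_m^TA^{-1}b_m=2 .
\]
Put $u=k/n$. The AM--GM inequality for the eigenvalues of $M_k$ gives
\[
2^u\le(\det M_k)^{1/n}\le\frac{\operatorname{tr}M_k}{n}
\le1+\frac{4u}{\beta^2}
\le\frac{16}{\beta^2}\Big(1+\frac u4\Big)
\le\frac{16}{\beta^2}\,2^{u/2}.
\]
Hence $u\le4\log(4/\beta)$.
\end{proof}

\begin{thm}\label{thm:cut}
However the vectors $g_j$ are chosen, for every $y\in B(0,1)$ there is a round
of $\mathtt{Cut}(\beta)$ in which
\[
\ip{g_j}{x_j-y}\le\beta\norm{g_j}.
\]
The algorithm uses $O(n^3\log^2(4/\beta))$ arithmetic operations.
\end{thm}

\begin{proof}
Suppose there is no such round. Then no $g_j$ is zero, and
$\ell_i(y)<2-\beta\norm{a_i}$ for every $i$. Consider the brackets in
\eqref{eq:phi} at the end. If $\ell_i(y)\le0$, the $i$th bracket is nonnegative
by \eqref{eq:inv}. If $\ell_i(y)>0$, then cut $i$ is short, and its bracket is
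at least $-\ell_i(y)^2\ge-4$. Lemmas~\ref{lem:short} and~\ref{lem:potential} now
give
\[
-16\,n\log(4/\beta)\le\Phi\le1-T/2 .
\]
So $T\le2+32\,n\log(4/\beta)\le33\,n\log(4/\beta)$, contrary to the choice of
$T$.

Each round changes $A$ by a matrix of rank one, so the Sherman--Morrison formula
updates $A^{-1}$ in $O(n^2)$ operations. Computing $a_j$ and $d$ takes $O(n^2)$
operations, and finding $t$ takes $O(n)$ per stored cut. The total is
$O(T(n^2+nT))$.
\end{proof}

\subsection{Minimizing a Convex Function}

We run $\mathtt{Cut}$ on slopes of $f$ when the proposed point is well inside
$K$, and on slopes of the gauge otherwise. Values of $f$ come from
$\EVAL_\delta$, and values of $\gamma$ from Lemma~\ref{lem:gauge}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\mathtt{Minimize}(f,K,\eps)$}\label{alg:min}
Let $\alpha=\eps/8$, $\beta=\alpha^2/(8\kappa)$ and $\eta=\beta/(T+1)$, with $T$
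as in $\mathtt{Cut}(\beta)$.\;
\ForEach{point $x$ proposed by $\mathtt{Cut}(\beta)$}{
\eIf{the estimate of $\gamma(x)$ exceeds $1-2\alpha$}{
Answer with $\mathtt{Slope}(\gamma,x,\eta)$.\;
}{
Record $x$ with an estimate of $f(x)$, and answer with
$\mathtt{Slope}(f,x,\eta)$.\;
}}
\textbf{Output} the recorded point with the least estimate (or $0$ if there is
none).\;
\end{algorithm}

\begin{thm}\label{thm:main}
With probability at least $1-\eps$, Algorithm~\ref{alg:min} outputs $z\in K$
with $f(z)\le\inf_Kf+\eps V$. It makes $O(n^2\log^2\frac{n\kappa}{\eps})$ calls
to $\MEM_\delta$, $O(n^2\log\frac{\kappa}{\eps})$ calls to $\EVAL_\delta$, and
$O(n^3\log^2\frac{n\kappa}{\eps})$ arithmetic operations.
\end{thm}

\begin{proof}
There are at most $T=O(n\log\frac\kappa\eps)$ rounds, and each uses at most
$n+2$ values of each function. Writing down a query takes $O(n)$ operations. The
complexity bounds thus follow from Lemma~\ref{lem:gauge} and
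Theorem~\ref{thm:cut}. The numbers $\rho=\eta^2/(4n)$ and $1/T$ are at least
$(\eps/(n\kappa))^{O(1)}$. So for large $C$ we have $2\kappa T\delta\le\rho^3$,
and the probability of any wrong membership answer is at most $\eps/2$.

We check that Lemma~\ref{lem:slope} applies as long as these answers are
correct. For $h=\gamma$, take $L=\kappa$. We evaluate $\gamma$ only at points of
norm at most $T$, so the errors are at most
$2\kappa^2\delta T\le\rho^3L\le\alpha$. For $h=f$, take $L=2\kappa V/\alpha$.
Here $\gamma(x)\le1-\alpha$, so $K$ contains the open ball of radius
$\alpha/\kappa$ around $x$. If $\norm{w-x}<\frac{\alpha}{2\kappa}$, then
$B(w,\frac{\alpha}{2\kappa})\subseteq K$, and any subgradient $u$ of $f$ at $w$
satisfies $\frac{\alpha}{2\kappa}\norm u\le V$. Since
$\eta+\delta<\frac{\alpha}{2\kappa}$, the function $f$ is $L$-Lipschitz on
$B(x,\eta+\delta)$. The errors are therefore at most
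$\delta(L+V)\le\rho^3L\le\alpha V$.

Hence, with probability at least $1-\eps/2-T\eta\ge1-\eps$, all membership
answers are correct and the conclusion of Lemma~\ref{lem:slope} holds in every
round. Assume this from now on. Choose $x^*\in K$ with
$f(x^*)\le\inf_Kf+\alpha V$, and let $y=(1-4\alpha)x^*$. Then
\[
\gamma(y)\le1-4\alpha,\qquad
f(y)\le(1-4\alpha)f(x^*)+4\alpha f(0)\le\inf_Kf+5\alpha V .
\]
Let $x,g,h,L$ belong to the round that Theorem~\ref{thm:cut} provides for $y$.
Since $\norm{x-y}\le T$,
\[
h(x)-h(y)\le\ip{g}{x-y}+\eta L(T+1)\le\beta\norm g+\beta L\le3\beta L .
\]
If $h$ were $\gamma$, we would have $\gamma(x)>1-3\alpha$, and so
$\gamma(x)-\gamma(y)>\alpha>3\beta\kappa$. Thus $h=f$, the point $x$ was
recorded, and $f(x)\le f(y)+3\beta L\le\inf_Kf+6\alpha V$. All recorded points
lie in $K$, and their estimates have error at most $\alpha V$. The output
therefore has value at most $\inf_Kf+8\alpha V$.
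\end{proof}

Exact oracles meet our definitions for every $\delta$ and $V$. Taking
$V=\sup_Kf-\inf_Kf$, or any $V>0$ if $f$ is constant, proves
Theorem~\ref{thm:intro}.

\section{Reductions Between Oracles}

Theorem~\ref{thm:sep} reduces separation to membership. The other reduction on
which \cite{LSV} is built, that of linear optimization to separation, is quoted
there from \cite{LSW}. It too follows from Theorem~\ref{thm:cut}.

\begin{thm}\label{thm:opt}
Given a unit vector $c$, we can find, with probability at least $1-\eps$, a
point $z\in B(K,\eps)$ with $\ip cz\le\inf_{w\in K}\ip cw+\eps$. This takes
$O(n\log\frac{n\kappa}{\eps})$ calls to $\SEP_\delta$ and
$O(n^3\log^2\frac{n\kappa}{\eps})$ arithmetic operations.
\end{thm}

\begin{proof}
Run $\mathtt{Cut}(\delta)$ and pass each proposed point $x$ to $\SEP_\delta$. If
the oracle returns a vector, answer with it. Otherwise record $x$ and answer
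with $c$. Output the recorded point that minimizes $\ip cx$. With probability at
least $1-T\delta\ge1-\eps$, the oracle never errs, and all recorded points lie
in $B(K,\delta)$.

Let $x^*$ minimize $\ip c\cdot$ over the closure of $K$, and let
$y=(1-\eps/2)x^*$. Since $\gamma(y)\le1-\eps/2$ and $4\kappa\delta<\eps/2$, we
have $B(y,4\delta)\subseteq K$. If the oracle returns $g$ at $x$, its guarantee
for the point $y+3\delta g\in B(K,-\delta)$ gives $\ip g{x-y}\ge2\delta$. So in
the round provided by Theorem~\ref{thm:cut}, the point $x$ was recorded, and
$\ip cx\le\ip cy+\delta\le\ip c{x^*}+\eps$.
\end{proof}

\end{document}
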